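\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\veca}{\mathbf{a}}
\newcommand{\vecy}{\mathbf{y}}
\newcommand{\vecz}{\mathbf{z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\deb}{\mathrm{de}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{\sffamily #1.}\ }

\title{A Short Proof of the Bicriteria FPTAS for Claims Trading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bank in distress can raise liquidity by selling claims to another bank. Hoefer, Ventre and Wilhelmi (STACS 2024) gave a bicriteria FPTAS for choosing the claims and their price so as to maximize the assets of the seller at no loss to the buyer. It applies to Eisenberg--Noe networks with arbitrary monotone payment functions and an efficient clearing oracle. Their proof relies on the structure theory of debt swaps and on a non-expansivity property of clearing states.

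We give a short proof whose only external ingredient is Tarski's fixed-point theorem. The key observation is that the clearing map preserves the sum of coordinates on the entire box between the asset vectors before and after a beneficial trade. This identity shows both that the buyer breaks even and that every smaller improvement of the seller can be bought at an explicit price.
\end{abstract}

\section{Introduction}

When a bank cannot meet its obligations, the losses can spread along the debt contracts of a financial network. \emph{Claims trading} is a remedy that needs no outside money. A buyer $w$ acquires some claims of the distressed bank $v$ and pays for them immediately. If the additional liquidity finds its way back to $w$ through the network, then $v$ gains and $w$ loses nothing. Such a trade is called \emph{creditor-positive}.

Hoefer, Ventre and Wilhelmi~\cite{HVW} introduced this operation in the model of Eisenberg and Noe~\cite{EN} and proved that finding the best set of claims is weakly \textsf{NP}-hard. Their main result is a bicriteria FPTAS~\cite[Theorem~19]{HVW}. If the price may exceed the face value of the claims by a factor of $1+\varepsilon$, then one can get within $\delta$ of the optimal assets of $v$ in time polynomial in the input size, $1/\varepsilon$ and $\log(1/\delta)$. In this paper, we prove this theorem from first principles.

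\myparagraph{Related Work}
The proof in~\cite{HVW} has two layers. The first uses two auxiliary networks to turn a trade into a \emph{debt swap}. It then imports two results: no swap strictly benefits both parties, and a swap that benefits one without harming the other harms no bank. These are due to Papp and Wattenhofer~\cite{PW} for proportional payments and to Froese, Hoefer and Wilhelmi~\cite{FHW} for monotone ones, and they are proved by tracing payments through further auxiliary networks. The second layer combines them with a non-expansivity lemma from~\cite{FHW} to control what happens when the target for $v$ is lowered. It characterizes the feasible sets of claims by three conditions, rounds the resulting \textsc{Knapsack} instance, and applies binary search.

Subsequent work studies fractional trades under proportional payments~\cite{HHW} and single trades under minimal clearing~\cite{BHH}. The former also takes the impossibility of a mutual gain from~\cite{HVW}. We are not aware of another proof of the bicriteria FPTAS.

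\myparagraph{Contribution}
We replace the structural part of both layers by one identity. Let $\Phi$ be the map whose greatest fixed point $\veca$ gives the assets of the banks, and let $\veca'$ be the assets after a creditor-positive trade. Then $\veca\le\veca'$ and
\[
 \sum_b \Phi_b(\vecy)=\sum_b y_b \qquad\text{whenever } \veca\le\vecy\le\veca',
\]
because the difference of the two sides is monotone in $\vecy$ and vanishes at $\veca$ and $\veca'$. Within this box, therefore, \emph{any one fixed-point equation follows from the others}. We use this twice. In Section~\ref{sec:model} we hold the assets of one bank fixed and find that the buyer breaks even. In Section~\ref{sec:multi} we hold the assets of $v$ and $w$ fixed and read off the price of a trade. Debt swaps, the reduction to single claims, non-expansivity and the characterization of feasible sets are no longer needed.

The accounting behind the identity goes back to Eisenberg and Noe~\cite{EN}, who used it to compare the equity in different clearing states of one network. We apply it across two networks and to vectors that are not fixed points. That the price can offset rerouted payments is also observed in~\cite{HHW}. The outline of the algorithm (split network, dynamic program, binary search) is that of~\cite{HVW}. For the dynamic program we use the standard trimming technique~\cite{IK,Woe}, and we include its proof.

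Appendix~\ref{app:small} concerns only the boundary case in which the best possible improvement is smaller than $\delta$, a case that the proof in~\cite{HVW} does not address.

\section{Model and Preliminaries}\label{sec:model}

We use the model of~\cite{HVW}. A financial network $\calF$ is a loopless directed multigraph with banks $V$ and claims $E$. Each claim $e$ leads from its debtor $\deb(e)$ to its creditor and has a liability $\ell_e\in\N_{>0}$. We write $\ell(C)=\sum_{e\in C}\ell_e$. A bank $b$ has external assets $a^x_b\in\N$, incoming edges $E^-(b)$, outgoing edges $E^+(b)$, and total liabilities $L_b=\ell(E^+(b))$. With assets $s$, it pays $f_e(s)\in[0,\ell_e]$ on each $e\in E^+(b)$. The \emph{payment functions} $f_e$ are non-decreasing and satisfy
\[
 \sum_{e\in E^+(b)}f_e(s)=\min\{s,L_b\}.
\]
Networks derived from $\calF$ may have rational data.

\myparagraph{Clearing States}
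For $\vecy\in\R^V_{\ge0}$, $C\subseteq E$ and $b\in V$, let
\[
 p_C(\vecy)=\sum_{e\in C}f_e(y_{\deb(e)})
 \qquad\text{and}\qquad
 \Phi_b(\vecy)=a^x_b+p_{E^-(b)}(\vecy).
\]
The \emph{clearing map} $\Phi$ is bounded, and it is monotone in the coordinate-wise order. We use Tarski's theorem~\cite{Tar} in the following form.
\begin{quote}
A monotone map $\Psi$ from a non-empty compact box to itself has a greatest fixed point. This point dominates every $\vecy$ in the box with $\vecy\le\Psi(\vecy)$.
\end{quote}
The same holds for a bounded monotone self-map of $\R^V_{\ge 0}$, by restriction to a box $[0,K]^V$ containing its image.

The vector $\veca$ of \emph{assets} is the greatest fixed point of $\Phi$, and the payments $f_e(a_{\deb(e)})$ form the \emph{clearing state}. An \emph{efficient clearing oracle} is a polynomial-time algorithm that returns the clearing state of a given network. Numbers are encoded as fractions in binary.

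\myparagraph{Claims Trades}
Fix a creditor $v$ and a buyer $w\ne v$, and let $T=E^-(v)\setminus E^+(w)$. A \emph{multi-trade of incoming edges}, or \emph{trade} for short, is a pair $(C,\rho)$ with $C\subseteq T$ and $0\le\rho\le a^x_w$. It makes $w$ the creditor of the claims in $C$ and moves the \emph{return} $\rho$ from the external assets of $w$ to those of $v$. We denote the clearing map of the post-trade network by $\Phi'$ and its greatest fixed point by $\veca'$. Like every clearing map, $\Phi'$ is bounded and monotone. Writing $\unit_b$ for the unit vector of $b$, we have
\begin{equation}\label{eq:trade}
 \Phi'(\vecy)=\Phi(\vecy)+\bigl(\rho-p_C(\vecy)\bigr)(\unit_v-\unit_w).
\end{equation}

\begin{definition}
A trade is \emph{exact} if $\rho\le\ell(C)$, and \emph{$\varepsilon$-approximate} if $0<\rho\le(1+\varepsilon)\ell(C)$. It is \emph{creditor-positive} if $a'_v>a_v$ and $a'_w\ge a_w$. It is \emph{$\delta$-optimal} if $a'_v\ge A^*-\delta$, where $A^*$ is the supremum of the assets of $v$ over all exact creditor-positive trades.
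\end{definition}

In~\cite{HVW} the return is written as $\sum_{e\in C}\alpha_e\ell_e$ with \emph{haircut rates} $\alpha_e$ in $[0,1]$ or $[0,1+\varepsilon]$, respectively. This is equivalent, since one can take all rates equal to $\rho/\ell(C)$.

\begin{example}
Let $u$ owe $4$ to $v$ and $v$ owe $3$ to $w$, with external assets $1,0,5$ for $u,v,w$. Then $a_v=1$ and $a_w=6$. Selling the claim on $u$ for $\rho$ yields $a'_v=\rho$ and $a'_w=6-\rho+\min\{\rho,3\}$. The trade is creditor-positive for $1<\rho\le3$, when the net transfer $\rho-1$ is positive and flows back to $w$ in full.
\end{example}

\myparagraph{Properties of Claims Trades}
All maps that we need to compare differ only at $v$ and $w$. To order their greatest fixed points, it suffices to look at these two banks.

\begin{lemma}[Comparison]\label{lem:compare}
Let $\Psi,\Psi'$ be bounded monotone self-maps of $\R^V_{\ge0}$ with $\Psi_b=\Psi'_b$ for all $b\notin\{v,w\}$, and let $\vecy,\vecy'$ be their greatest fixed points. If $y_v\le y'_v$ and $y_w\le y'_w$, then $\vecy\le\vecy'$.
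\end{lemma}
\begin{proof}
Let $\vecz$ be the coordinate-wise maximum of $\vecy$ and $\vecy'$. Then $\Psi'(\vecz)\ge\vecy'$, and $\vecy'$ agrees with $\vecz$ at $v$ and $w$. For every other bank $b$ we also have $\Psi'_b(\vecz)\ge\Psi_b(\vecy)=y_b$. Hence $\vecz\le\Psi'(\vecz)$, and Tarski's theorem gives $\vecz\le\vecy'$.
\end{proof}

Part~(b) of the next lemma is our main tool. Parts~(a) and~(c) are the two facts that~\cite{HVW} obtains from debt swaps.

\begin{lemma}[Conservation]\label{lem:conserve}
Every creditor-positive trade satisfies
\begin{enumerate}
\item[(a)] $\veca\le\veca'$,
\item[(b)] $\sum_b\Phi_b(\vecy)=\sum_b y_b$ for every $\vecy$ in the box $[\veca,\veca']$, and
\item[(c)] $a'_w=a_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) is Lemma~\ref{lem:compare} applied to $\Phi$ and $\Phi'$.

For~(b), summing the payments by debtor gives
\[
 \sum_b\bigl(y_b-\Phi_b(\vecy)\bigr)=\sum_b\max\{y_b-L_b,0\}-\sum_b a^x_b.
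\]
The right-hand side is non-decreasing in $\vecy$. The left-hand side vanishes at $\veca$. It also vanishes at $\veca'$, since $\Phi$ and $\Phi'$ have the same coordinate sum by~\eqref{eq:trade}. Thus it vanishes on $[\veca,\veca']$.

For~(c), note that by~\eqref{eq:trade} the vector $\Phi(\veca')-\veca'$ is a multiple of $\unit_v-\unit_w$. So there is a bank $u\in\{v,w\}$ such that $\Phi_b(\veca')\le a'_b$ for all $b\ne u$. Replace $\Phi_u$ by the constant $a'_u$. As $\Phi(\veca)=\veca$, the resulting monotone map sends $[\veca,\veca']$ into itself and has a fixed point $\vecz$ there. We have $\Phi_b(\vecz)=z_b$ for all $b\ne u$, and then also for $b=u$ by~(b). Since $\veca$ is the greatest fixed point of $\Phi$, it follows that $a'_u=z_u\le a_u$. The trade is creditor-positive, so $u=w$ and $a'_w=a_w$.
\end{proof}

\section{Multi-Trades of Incoming Edges}\label{sec:multi}

We fix a target $A>a_v$ for the assets of $v$ and assign a return to each set of claims. We then narrow the choice to polynomially many sets, and finally search over $A$.

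\myparagraph{Choosing the Return}
Replace $\Phi_v$ by the constant $A$ and $\Phi_w$ by the constant $a_w$. From now on, $\vecy$ denotes the greatest fixed point of the resulting map. One oracle call yields $\vecy$ and all payments $f_e(y_{\deb(e)})$: redirect the incoming edges of $v$ and $w$ to a new sink, and set the external assets of $v$ and $w$ to $A$ and $a_w$. This is essentially the \emph{split network} of~\cite{HVW}. Define
\[
 t=\Phi_w(\vecy)-a_w
 \qquad\text{and}\qquad
 \rho_A(C)=t+p_C(\vecy).
\]
Thus the buyer offers its surplus $t$ plus whatever the claims in $C$ pay.

\begin{lemma}[Pricing]\label{lem:price}
Let $(C^*,\rho^*)$ be a creditor-positive trade that gives $v$ assets of at least $A$, and let $C\subseteq T$ satisfy $p_C(\vecy)\le p_{C^*}(\vecy)$. Then $0<\rho_A(C)\le\rho^*$, and the trade $(C,\rho_A(C))$ gives assets of at least $A$ to $v$ and at least $a_w$ to $w$.
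\end{lemma}
\begin{proof}
Let $\Phi'$ and $\veca'$ belong to $(C^*,\rho^*)$. Two applications of Lemma~\ref{lem:compare} give $\veca\le\vecy\le\veca'$. We have
\begin{equation}\label{eq:transfer}
 \vecy=\Phi(\vecy)+t\,(\unit_v-\unit_w),
\end{equation}
by definition in every coordinate other than $v$, and hence at $v$ by Lemma~\ref{lem:conserve}(b). Monotonicity gives $t\ge\Phi_w(\veca)-a_w=0$. If $t=0$, then $\vecy$ would be a fixed point of $\Phi$ with $y_v>a_v$, which is impossible. Therefore, by~\eqref{eq:trade} and Lemma~\ref{lem:conserve}(c),
\[
 0<\rho_A(C)\le\rho_A(C^*)=\rho^*+\Phi'_w(\vecy)-a_w\le\rho^*+a'_w-a_w=\rho^*.
\]
In particular, $w$ can afford the return $\rho_A(C)$. By~\eqref{eq:trade} and~\eqref{eq:transfer}, $\vecy$ is a fixed point of the clearing map after the trade $(C,\rho_A(C))$. The assets after this trade are thus at least $\vecy$.
\end{proof}

\myparagraph{Choosing the Claims}
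It remains to find a set that pays no more than the unknown set $C^*$ and has almost the same face value. Trimming~\cite{IK,Woe} does this for all $C^*$ at once.

\begin{lemma}[Trimming]\label{lem:trim}
Given the payments at $\vecy$, we can compute, in time polynomial in the input size and $1/\varepsilon$, a list of subsets of $T$ that contains for every $C^*\subseteq T$ a set $C$ with
\[
 p_C(\vecy)\le p_{C^*}(\vecy)\qquad\text{and}\qquad\ell(C^*)\le(1+\varepsilon)\ell(C).
\]
\end{lemma}
\begin{proof}
Let $T=\{e_1,\dots,e_m\}$. We may assume that $m\ge1$ and that $1/\varepsilon$ is an integer. Put $\gamma=1+\varepsilon/(2m)$, so that $\gamma^m\le\exp(\varepsilon/2)\le1+\varepsilon$. Classify the non-empty subsets $C$ of $T$ by $\lfloor\log_\gamma\ell(C)\rfloor$, and give $\emptyset$ its own class. There are $O(\frac m\varepsilon\log(1+\ell(T)))$ classes. Start with the list $\{\emptyset\}$. In step $i=1,\dots,m$, add $C\cup\{e_i\}$ for each listed $C$, and then keep only one set of minimum $p_C(\vecy)$ from each class.

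After step $i$, every $C^*\subseteq\{e_1,\dots,e_i\}$ has a listed representative $C$ with $p_C(\vecy)\le p_{C^*}(\vecy)$ and $\ell(C^*)\le\gamma^i\ell(C)$. Indeed, take the previous representative of $C^*\setminus\{e_i\}$, add $e_i$ if $e_i\in C^*$, and pass to the set kept from the same class. This last move does not increase the payment and loses at most a factor of $\gamma$ in liability.
\end{proof}

\myparagraph{Bicriteria FPTAS}
The theorem now follows by binary search.

\begin{theorem}[Hoefer, Ventre and Wilhelmi]\label{thm:main}
Let $\calF$ have monotone payment functions and an efficient clearing oracle, and suppose that $v$ and $w$ admit an exact creditor-positive trade. For all $\varepsilon,\delta>0$, we can find a creditor-positive trade that is $\varepsilon$-approximate and $\delta$-optimal in time polynomial in the size of $\calF$, $1/\varepsilon$ and $\log(1/\delta)$.
\end{theorem}
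\begin{proof}
To \emph{test} a target $A>a_v$, compute $\vecy$ and the list of Lemma~\ref{lem:trim}. For each listed $C$ with
\begin{equation}\label{eq:test}
 0<\rho_A(C)\le\min\{a^x_w,(1+\varepsilon)\ell(C)\},
\end{equation}
evaluate the trade $(C,\rho_A(C))$ with the oracle. The test succeeds if one of these trades gives at least $A$ to $v$ and at least $a_w$ to $w$. Such a trade is creditor-positive and $\varepsilon$-approximate.

The test succeeds whenever $a_v<A<A^*$. To see this, take an exact creditor-positive trade $(C^*,\rho^*)$ that gives $v$ at least $A$, and let $C$ represent $C^*$ in the list. Then $\rho^*\le a^x_w$ and $\rho^*\le\ell(C^*)\le(1+\varepsilon)\ell(C)$. By Lemma~\ref{lem:price}, $C$ satisfies~\eqref{eq:test} and yields the required assets.

Now bisect the interval $[a_v,M]$, where $M=a^x_v+a^x_w+\ell(E^-(v))\ge A^*$. If the test succeeds at the midpoint, store its trade and keep the upper half. Otherwise keep the lower half. Stop when a trade is stored and the interval has length at most $\delta$. The upper end never drops below $A^*$, and the last stored trade gives $v$ at least the lower end. This trade is therefore $\delta$-optimal.

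Once the interval is shorter than $A^*-a_v$, its lower end exceeds $a_v$, so a trade has been stored. The number of tests is thus at most
\[
 1+\log_2\frac{M}{\min\{\delta,\,A^*-a_v\}}.
\]
This is polynomial if $\delta\le A^*-a_v$, and by Lemma~\ref{lem:gap} also in the boundary case $A^*-a_v<\delta$. Consequently, all targets have polynomial encoding length, and each test takes polynomial time.
\end{proof}

The algorithm calls the oracle only on $\calF$, on split networks and on post-trade networks. In the boundary case, not trading at all is already $\delta$-optimal. The search in~\cite{HVW} starts at $a_v+\delta$ and need not find a trade in this case. If one is content with that guarantee, one stops as soon as the interval is shorter than $\delta$, and the appendix is not needed.

\appendix
\section{Improvements Smaller than $\delta$}\label{app:small}

To guarantee a strict improvement even when $A^*-a_v<\delta$, we bound the encoding length of $A^*$. We use a variant of the \emph{return network} of~\cite{HVW}, which appears only in the analysis.

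\begin{lemma}\label{lem:gap}
Under the assumptions of Theorem~\ref{thm:main}, $A^*-a_v\ge2^{-N}$ for some $N$ polynomial in the size of $\calF$.
\end{lemma}
\begin{proof}
Fix a set $C$ that occurs in an exact creditor-positive trade, and let $K=a_w-a^x_w\ge0$. Add to $\calF$ a bank $c$ without external assets, and redirect the edges of $E^-(w)\cup C$ to $c$. Let $c$ first pay up to $K$ to $w$, and then up to $\min\{\ell(C),a^x_w\}$ to $v$. Denote the assets in this network by $\vecz$.

For every exact creditor-positive trade $(C,\rho)$, Lemma~\ref{lem:conserve}(c) gives $p_{E^-(w)\cup C}(\veca')=K+\rho$. So $\veca'$, extended by $K+\rho$ at $c$, is a fixed point for the new network. Hence $z_v\ge a'_v>a_v$ and $z_c\ge K$, which implies $z_w=a_w$.

Conversely, let $\sigma\le z_c-K$ be the payment from $c$ to $v$ at $\vecz$. The trade $(C,\sigma)$ is exact. Ignoring the coordinate $c$ in the argument, its clearing map satisfies $\Phi'_b(\vecz)=z_b$ for $b\in V\setminus\{w\}$ and $\Phi'_w(\vecz)=a^x_w-\sigma+z_c\ge z_w$. By Tarski's theorem, this trade gives every $b\in V$ at least $z_b$. It is therefore creditor-positive, and $z_v$ is the best value attainable with $C$.

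It follows that $A^*=z_v$ for some $C$. Both $A^*$ and $a_v$ can thus be read off from the output of the oracle on networks of polynomial size. They are distinct fractions of polynomial length, which proves the claim.
\end{proof}

This proof applies the oracle to a network with one additional bank that ranks its two edges. The definition of the oracle, here and in~\cite{HVW}, permits this. For piecewise-linear payment functions, which include proportional and edge-ranking ones, such an oracle is given in~\cite{BHH}. If the oracle is assumed only for the networks that our algorithm queries, then Theorem~\ref{thm:main} still holds, except that the algorithm may decline to trade when $A^*-a_v<\delta$. Under that weaker assumption, no algorithm can avoid the exception.

\begin{example}
Let $u$ owe $1$ to $v$, and let $v$ owe $1$ each to $w$ and to a fourth bank. The only external assets are $a^x_w=1$. With assets $s\le2$, bank $v$ pays $\min\{s,\max\{2^{-k},s/2\}\}$ to $w$ and the rest to the fourth bank, where $k\ge1$ is given in binary. These functions can be evaluated in polynomial time, since they differ from $s/2$ only at fractions with at least $k-1$ bits. The network and its split and post-trade networks are acyclic, so they can be cleared efficiently. However, a trade is creditor-positive exactly if $0<\rho\le2^{-k}$, and writing down such a return takes at least $k$ bits, which is exponential in the input size.
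\end{example}

\end{document}
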